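\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\rest}[2]{#1\!\!\restriction_{#2}}
\DeclareMathOperator{\Dom}{dom}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\les}{\le_S}
\newcommand{\noi}{\noindent}

\begin{document}

\begin{center}
{\Large \textbf{Classification and Symmetries of Partially Random\\
Recursively Enumerable Reals}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noi\textbf{Abstract.}
Recursively enumerable (r.e.) reals are compared by Solovay's domination
relation, whose equivalence classes are the Solovay degrees.
The theorem of Ku\v{c}era and Slaman, and its extension to partial
randomness by Tadaki, tie domination to program-size complexity at the
growth rates $Tn$.
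In this paper we classify the growth rates themselves.
Call a real \textit{steady} if the complexity of its prefixes grows at
least linearly on every interval.
We show that the complexity function, up to an additive constant, is a
complete invariant for the Solovay degree of a steady r.e.~real, and we
determine exactly which functions occur.
Up to a logarithmic term, we determine the complexity functions of all
r.e.~reals, and hence all possible values of their dimensions.
We then prove that the Solovay degrees whose dimensions lie strictly
between $0$ and $1$ are not rigid.
They have an automorphism which moves every degree, and which acts on the
generalized halting probability as differentiation in the temperature.
Thus partial randomness cannot be defined from the ordering of these
degrees.
We also characterize Chaitin $T$-randomness for r.e.~reals, as proposed
by Tadaki.
\end{quotation}

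\begin{quotation}
\noi\textit{Key words\/}:
recursively enumerable real, Solovay degree, partial randomness,
dimension, program-size complexity, automorphism
\end{quotation}

\section{Introduction}

A real is \textit{recursively enumerable} (r.e.) when it can be
approached from below by a computable sequence of rationals.
Solovay \cite{Sol75} compared such reals by the speed of their
approximations.
The resulting relation is called \textit{domination}, and its equivalence
classes are the \textit{Solovay degrees}.
A real which dominates another has at least the same program-size
complexity.
By the works of Solovay \cite{Sol75}, Calude, Hertling, Khoussainov and
Wang \cite{CHKW01}, and Ku\v{c}era and Slaman \cite{KS01}, the converse
holds at the top: the random r.e.~reals form the greatest Solovay degree.
Tadaki \cite{T09} obtained a corresponding theorem for each computable
compression rate $T\in(0,1]$, and used it to characterize the dimension
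of an r.e.~real.

These results treat the growth rates $Tn$ one at a time, and they suggest
three general questions.
Which functions can be the complexity of an r.e.~real?
When does the complexity determine the Solovay degree?
Is partial randomness, like randomness, visible in the ordering of the
degrees?

Our main result, Theorem~\ref{main}, answers the first two questions for
\textit{steady} reals, whose complexity grows at least linearly on every
interval.
The complexity function of a steady r.e.~real determines its degree, and
the functions which occur are described by a slope condition and a
summability condition.
The steady degrees therefore form an explicit lattice of functions.
Theorem~\ref{coarse} answers the first question for all r.e.~reals, up to
a logarithmic term.

For the third question, consider the set $\D$ of all Solovay degrees with
positive dimension and with upper dimension less than $1$.
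Theorem~\ref{auto} gives an automorphism of $\D$ which moves every
degree.
It preserves neither weak Chaitin $T$-randomness nor Chaitin
$T$-randomness, so neither notion is definable in $\D$.
On the steady degrees there are also automorphisms which change the
dimension.
To our knowledge, no nontrivial automorphism of these structures was
known.

These results have two limits.
The classification with a constant error covers only steady reals.
Also, we do not extend the automorphisms to all Solovay degrees, and we
do not decide whether that larger structure is rigid.

Section~\ref{preliminaries} fixes notation, and Section~\ref{previous}
recalls earlier results on domination.
Section~\ref{new} contains the classification of the steady reals and its
application to Chaitin $T$-randomness.
Section~\ref{dimension} treats arbitrary r.e.~reals and their dimensions.
The automorphisms are constructed in Section~\ref{symmetries}, and
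Section~\ref{conclusion} states the questions which remain.

\section{Preliminaries}
\label{preliminaries}

We write $\N=\{0,1,2,\dotsc\}$ and $L(n)=\lceil\log_2(n+2)\rceil$.
For positive quantities, $x\asymp y$ means that $x/y$ and $y/x$ are both
bounded.
For a real $\alpha$, the string $\rest{\alpha}{n}$ consists of the first
$n$ bits of the fractional part of $\alpha$, in the binary expansion
which has infinitely many zeros.

An \textit{approximation} of $\alpha$ is a computable nondecreasing
sequence $\{a_s\}$ of rationals with $a_s<\alpha$ and
$\lim_s a_s=\alpha$.
The r.e.~reals are the reals which have an approximation.
We call $\alpha-a_s$ the \textit{tail} at stage $s$.

\subsection{Algorithmic information theory}

A \textit{computer} is a partial recursive function on binary strings
with prefix-free domain.
We fix an optimal computer $U$, and let $H(x)$ be the length of a
shortest $p$ with $U(p)=x$.
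Integers and tuples are coded as strings.
We use the following standard facts \cite{C75,DH10}.
We have $\sum_x2^{-H(x)}\le 1$, and $H(d)\le 2L(\abs{d})+O(1)$ for
$d\in\Z$.
For each partial recursive $\varphi$, we have
$H(\varphi(x,y))\le H(x)+H(y)+O(1)$.
Consequently, for every real $\alpha$ and all $n,d\in\N$,
\begin{equation}\label{increments}
  -2L(d)-O(1)\le H(\rest{\alpha}{n+d})-H(\rest{\alpha}{n})
  \le d+2L(d)+O(1).
\end{equation}
The \textit{Kraft--Chaitin theorem} states that, if $(x_i,k_i)$ is an
effective list of requests with $\sum_i2^{-k_i}<\infty$, then
$H(x_i)\le k_i+O(1)$.

\subsection{Partial randomness and dimension}

Let $0<T\le1$.
Following Tadaki \cite{T02}, a real $\alpha$ is \textit{weakly Chaitin
$T$-random} if $H(\rest{\alpha}{n})\ge Tn-O(1)$, and it is
\textit{Chaitin $T$-random} if $H(\rest{\alpha}{n})-Tn\to\infty$.
Its \textit{dimension} and \textit{upper dimension} are
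\[
  \dim\alpha=\liminf_{n\to\infty}\frac{H(\rest{\alpha}{n})}{n},\qquad
  \Dim\alpha=\limsup_{n\to\infty}\frac{H(\rest{\alpha}{n})}{n}.
\]
The \textit{generalized halting probability} of an optimal computer $V$
is $\Omega_V(T)=\sum_{p\in\Dom V}2^{-\abs{p}/T}$.
An r.e.~real is \textit{$T$-convergent} if it has an approximation with
$\sum_s(a_{s+1}-a_s)^T<\infty$.

\section{Previous results on domination among r.e.~reals}
\label{previous}

\begin{definition}[domination]
Let $\alpha$ and $\beta$ be r.e.~reals.
We say that $\alpha$ dominates $\beta$, written $\beta\les\alpha$, if
they have approximations $\{a_s\}$ and $\{b_s\}$ such that
$\beta-b_s=O(\alpha-a_s)$.
A Solovay degree is a class of r.e.~reals under mutual domination.\qed
\end{definition}

\begin{theorem}[\cite{CCHK99,DHN02}]\label{forms}
Let $\{a_s\}$ and $\{b_s\}$ be any approximations of $\alpha$ and
$\beta$.
The following conditions are equivalent:
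\begin{enumerate}
\item[(i)] $\beta\les\alpha$.
\item[(ii)] There are a constant $c$ and a computable nondecreasing $g$
  such that $g(s)\ge s$ and $\beta-b_{g(s)}\le c(\alpha-a_s)$ for all
  $s$.
\item[(iii)] The real $\beta$ has an approximation $\{b'_s\}$ with
  $b'_{s+1}-b'_s=O(a_{s+1}-a_s)$.\qed
\end{enumerate}
\end{theorem}

For instance, (iii) follows from (ii), with $c$ an integer, by taking
$b'_0=b_{g(0)}$ and $b'_{s+1}=\min\{b_{g(s+1)},\,b'_s+c(a_{s+1}-a_s)\}$.

\begin{theorem}[Solovay \cite{Sol75}]\label{solovay}
If $\beta\les\alpha$, then
$H(\rest{\beta}{n})\le H(\rest{\alpha}{n})+O(1)$.\qed
\end{theorem}

The converse fails in general, since some noncomputable r.e.~reals have
the same complexity as the computable reals, up to a constant
\cite{DH10}.

\begin{theorem}[Tadaki \cite{T02,T09}]\label{tadaki}
Let $T\in(0,1]$ be computable, and let $V$ be an optimal computer.
Then $\Omega_V(T)$ is r.e., $T$-convergent, and weakly Chaitin
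$T$-random.
An r.e.~real in $(0,1)$ is weakly Chaitin $T$-random if and only if it
dominates every $T$-convergent r.e.~real.\qed
\end{theorem}

Several later works bear on ours.
Calude, Hay and Stephan \cite{CHS11} studied r.e.~reals of complexity
$Tn+O(1)$.
Miyabe, Nies and Stephan \cite{MNS18} showed that
$H(\rest{\alpha}{n})-H(\rest{\beta}{n})\to\infty$ implies
$\beta\les\alpha$, and we use their method of comparing settling stages.
Downey, Hirschfeldt and Nies \cite{DHN02} proved that the Solovay degrees
are a dense upper semilattice, and Downey, Hirschfeldt and LaForte
\cite{DHL07} proved that its theory is undecidable.
For the ordering of arbitrary reals by complexity, see the recent works
of Liu \cite{Liu26} and Wang \cite{Wang26}.

\section{New results on the partial randomness of an r.e.~real}
\label{new}

We need three definitions.
The first is a growth condition which was used by Durand, Levin and Shen
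\cite{DLS08} to construct sequences with complex substrings.

\begin{definition}[steadiness]
A real $\alpha$ is steady if there are $\varepsilon>0$ and $c$ such that
$H(\rest{\alpha}{n+d})\ge H(\rest{\alpha}{n})+\varepsilon d-c$ for all
$n,d\in\N$.\qed
\end{definition}

By Theorem~\ref{solovay}, the steadiness of an r.e.~real depends only on
its degree.

\begin{definition}[Kraft approximability]
A function $f\colon\N\to\N$ is Kraft-approximable if there is a total
computable function $(n,s)\mapsto f_s(n)\in\N$ such that
$\lim_sf_s(n)=f(n)$ for all $n$ and
\[
  \sum_{(n,s)\,:\,f_{s+1}(n)\neq f_s(n)}2^{-f_{s+1}(n)}<\infty.
\]
A pair $(n,s)$ in this sum is called a change.\qed
\end{definition}

Thus changing a guess to the value $k$ costs $2^{-k}$, and the total cost
must be finite.
Every computable function is Kraft-approximable.

Fix a computable enumeration $p_0,p_1,\dotsc$ of $\Dom U$ without
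repetitions, and put
\[
  \ell(s)=\min\{\,\abs{p_t}\mid t\ge s\,\},\qquad
  B(k)=\min\{\,s\mid\ell(s)>k\,\}.
\]
All programs of length at most $k$ appear before stage $B(k)$, so $B$ is
a busy beaver function \cite{A16}.
Note that $\ell(s)\ge1$ and $B(\ell(s)-1)\le s<B(\ell(s))$.

\begin{definition}[profile]\label{profile}
A function $\nu\colon\N\to\N$ is a profile if there are a constant
$c\in\N$, rationals $\rho'>\rho>1$, and a total computable function
$(k,s)\mapsto\nu_s(k)\in\N$ such that
\begin{enumerate}
\item[(i)] $\rho d-c\le\nu(k+d)-\nu(k)\le\rho'd+c$ for all $k,d\in\N$,
  and
\item[(ii)] $\nu_s(k)=\nu(k)$ whenever $s\ge B(k+c)$.\qed
\end{enumerate}
\end{definition}

\begin{theorem}[main result]\label{main}
\begin{enumerate}
\item[(i)] Let $\beta$ be a steady r.e.~real, and let $\alpha$ be any
  r.e.~real. Then
  \begin{align*}
    \beta\les\alpha&\iff H(\rest{\beta}{n})\le H(\rest{\alpha}{n})+O(1),\\
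    \alpha\les\beta&\iff H(\rest{\alpha}{n})\le H(\rest{\beta}{n})+O(1).
  \end{align*}
\item[(ii)] Let $f\colon\N\to\N$.
  There is a steady r.e.~real $\alpha$ with
  $H(\rest{\alpha}{n})=f(n)+O(1)$ if and only if $f$ is within $O(1)$ of
  a Kraft-approximable function and, for some $\varepsilon>0$ and $c$,
  \begin{equation}\label{slopes}
    \varepsilon d-c\le f(n+d)-f(n)\le(1-\varepsilon)d+c
    \qquad(n,d\in\N).
  \end{equation}
\item[(iii)] The relation $H(\rest{\alpha}{\nu(k)})=k+O(1)$ defines a
  bijection between the steady Solovay degrees and the profiles modulo
  $O(1)$.
  It is an isomorphism when the profiles are given the reverse of the
  pointwise order modulo $O(1)$.
\end{enumerate}
\end{theorem}

For each $f$ as in (ii), there is therefore exactly one Solovay degree of
complexity $f(n)+O(1)$.
An r.e.~real has complexity at least $f(n)-O(1)$ if and only if it lies
above this degree.
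Examples are $Tn+\sqrt{n}$ and $Tn-\log\log n$ for computable $T\in(0,1)$,
and computable functions whose slope oscillates between two values in
$(0,1)$.

Part (i) is a short application of the method of \cite{MNS18}.
The substance of the theorem lies in (ii) and (iii).
We prove it using five lemmas.
Given an approximation $\{a_s\}$ of $\alpha$, let $\sigma_\alpha(n)$ be
the least $s$ with $\alpha-a_s\le2^{-n}$.

\begin{lemma}\label{settle}
Fix approximations $\{a_s\}$ and $\{b_s\}$ of $\alpha$ and $\beta$.
\begin{enumerate}
\item[(i)] From $\rest{\alpha}{n}$ one can compute a stage
  $t\ge\sigma_\alpha(n)$.
\item[(ii)] From $n$ and any $t\ge\sigma_\alpha(n)$ one can compute two
  strings, one of which is $\rest{\alpha}{n}$.
\item[(iii)] There is $c$ such that $\sigma_\alpha(m)\le\sigma_\beta(n)$
  implies $H(\rest{\alpha}{m})\le H(\rest{\beta}{n})+2L(\abs{m-n})+c$.
\item[(iv)] Let $d\in\Z$.
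  If $\sigma_\beta(n)\le\sigma_\alpha(n+d)$ for all large $n$, then
  $\beta-b_s\le2^{d+1}(\alpha-a_s)$ for all large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\alpha$ is rational, then $\sigma_\alpha$ is computable.
Otherwise take the first $t$ with $a_t\ge2^{-n}\lfloor2^n\alpha\rfloor$.

(ii) The integer $\lfloor2^n\alpha\rfloor$ is $\lfloor2^na_t\rfloor$ or
$\lfloor2^na_t\rfloor+1$.

(iii) Apply (i) to $\beta$ and then (ii) to $\alpha$.

(iv) Choose $n$ with $2^{-n}<\beta-b_s\le2^{1-n}$.
Then $s<\sigma_\beta(n)\le\sigma_\alpha(n+d)$, so $\alpha-a_s>2^{-n-d}$.
\qed
\end{proof}

The next lemma collects facts of a familiar kind about busy beavers; see
\cite{A16,VS17}.
Its last part is the estimate which keeps our errors constant.

\begin{lemma}\label{beaver}
There is a constant $c_0$ such that, for all $k,d,t\in\N$:
\begin{enumerate}
\item[(i)] $H(k,B(k))\le k+O(1)$.
\item[(ii)] If $H(t)\le k$, then $t<B(k+c_0)$.
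\item[(iii)] $k<\ell(B(k))\le k+c_0$.
  Moreover, $\ell(g(s))\le\ell(s)+O(1)$ for each computable nondecreasing
  $g$.
\item[(iv)] The number of stages $u\ge B(k)$ with $\abs{p_u}\le k+d$ is
  $O((d+1)^22^d)$, uniformly in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Request length $k$ for $(k,0)$, and for $(k,u+1)$ whenever
$\abs{p_u}\le k$.
The total weight is at most $4$.

(ii) From $t$ we compute a string different from
$U(p_0),\dots,U(p_{t-1})$.
It has a program of length at most $k+O(1)$, and this program is $p_u$
for some $u\ge t$.

(iii) By (i) and (ii), $B(k)<B(k+O(1))$, which gives the first claim after
$c_0$ is enlarged.
In the same way, $g(s)\le g(B(\ell(s)))<B(\ell(s)+O(1))$.

(iv) Let $N_j$ be the number of programs of length at most $j$, so that
$\sum_jN_j2^{-j}\le2$.
For each $e\le j$, list the stages $u$ with $\abs{p_u}\le j$ in increasing
order.
Mark every $2^e(e+1)^2$-th stage of this list, and request length $j-e$
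for it.
The total weight is at most $\sum_e(e+1)^{-2}\sum_jN_j2^{-j}<\infty$.
Hence, for some constant $c$, each stage marked for $(j,e)$ is less than
$B(j-e+c)$.
If $k\ge c$, take $j=k+d$ and $e=d+c$.
No stage $u\ge B(k)$ is then marked, so the list contains fewer than
$2^e(e+1)^2$ such stages.
If $k<c$, use $N_{k+d}\le2^{k+d}$.
\qed
\end{proof}

\begin{lemma}\label{kraft}
\begin{enumerate}
\item[(i)] For every r.e.~real $\alpha$, the function
  $n\mapsto H(\rest{\alpha}{n})$ is Kraft-approximable.
\item[(ii)] Let $f$ be Kraft-approximable by $f_s$.
  There is $c$ such that $f_s(n)=f(n)$ holds in each of the following two
  cases: when $s\ge B(f(n)+c)$, and when $f_s(n)\le k$ and
  $s\ge B(k+cL(n))$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H_s$ be a computable nonincreasing approximation of $H$ with
finite values.
If $\alpha$ is rational, put $x_{n,s}=\rest{\alpha}{n}$.
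Otherwise put $x_{n,s}=\rest{a_s}{n}$, where
$\lfloor a_0\rfloor=\lfloor\alpha\rfloor$.
Let $f_s(n)=H_s(x_{n,s})$.
The sequence $\{x_{n,s}\}_s$ never returns to a string which it has left.
Hence distinct changes $(n,s)$ give distinct pairs
$(x_{n,s+1},f_{s+1}(n))$.
The total cost is at most $\sum_x\sum_{k\ge H(x)}2^{-k}\le2$.

(ii) By the Kraft--Chaitin theorem, every change $(n,u)$ satisfies
$H(n,u)\le f_{u+1}(n)+O(1)$.
The first case follows by applying Lemma~\ref{beaver}~(ii) to the last
change for $n$, if there is one.

In the second case, suppose that there is a change $(n,u')$ with
$u'\ge s$, and take the least such $u'$.
If no change for $n$ precedes it, then $u'$ is computed from $n$.
Otherwise it is computed from the preceding change $(n,u)$, for which
$f_{u+1}(n)=f_s(n)\le k$.
Either way $H(u')\le k+O(L(n))$.
So $u'<B(k+cL(n))\le s$ if $c$ is large enough, a contradiction.
\qed
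\end{proof}

\begin{lemma}\label{tails}
Let $\nu$ be a profile.
If $\alpha$ has an approximation with $\alpha-a_{B(k)}\asymp2^{-\nu(k)}$,
then $H(\rest{\alpha}{\nu(k)})=k+O(1)$.
\end{lemma}

\begin{proof}
There is $D\in\N$ such that
$\sigma_\alpha(\nu(k)-D)\le B(k)<\sigma_\alpha(\nu(k)+D)$ for all large
$k$.
From $\rest{\alpha}{\nu(k)+D}$ we compute a stage $t>B(k)$, and
$H(t)>k-c_0$ by Lemma~\ref{beaver}~(ii).
Thus $H(\rest{\alpha}{\nu(k)+D})\ge k-O(1)$.

Conversely, let $c$ be as in Definition~\ref{profile}.
The pair $(k+c,B(k+c))$ has complexity at most $k+O(1)$.
From it we compute $\nu(k)$, and then two candidates for
$\rest{\alpha}{\nu(k)-D}$.
Thus $H(\rest{\alpha}{\nu(k)-D})\le k+O(1)$.
The lemma follows by \eqref{increments}.
\qed
\end{proof}

\begin{lemma}\label{realize}
For every profile $\nu$ there is an r.e.~real $\alpha$ with an
approximation such that $\alpha-a_{B(k)}\asymp2^{-\nu(k)}$.
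\end{lemma}

\begin{proof}
Take $c$, $\rho$ and $\nu_s$ from Definition~\ref{profile}.
We first force the lower slope on all guesses, including the wrong ones.
Put
\[
  \mu_s(k)=\max_{j\le k}\bigl(\nu_s(j)+\rho(k-j)\bigr),
\]
and define $\mu(k)$ in the same way from $\nu$.
Then $\mu(k)=\nu(k)+O(1)$, and $\mu_s(k)=\mu(k)$ for $s\ge B(k+c)$.
For all $s,k,d$ we have
\begin{equation}\label{forced}
  \mu_s(k+d)\ge\mu_s(k)+\rho d,\qquad\mu_s(k)\ge\rho k.
\end{equation}
Let $e=c+c_0$ and $k_t=\max\{0,\abs{p_t}-e\}$.
Define
\[
  a_s=\sum_{t<s}2^{-\lfloor\mu_t(k_t)\rfloor},\qquad\alpha=\lim_sa_s.
\]
The limit is finite because $\lfloor\mu_t(k_t)\rfloor\ge\abs{p_t}-e$.

By Lemma~\ref{beaver}~(iii), some $t\ge B(k+c)$ has $\abs{p_t}\le k+e$.
For this $t$ we have $\mu_t(k_t)\le\mu_t(k)=\mu(k)$.
Hence $\alpha-a_{B(k+c)}\ge2^{-\mu(k)}$.

On the other hand, each $t\ge B(k+e)$ has $\abs{p_t}=k+e+d$ for some
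$d\ge1$, and then $\mu_t(k_t)\ge\mu(k)+\rho d$ by \eqref{forced}.
Since $\rho>1$, Lemma~\ref{beaver}~(iv) gives
\[
  \alpha-a_{B(k+e)}
  =O\Bigl(\sum_{d\ge1}(d+1)^22^d\,2^{-\mu(k)-\rho d}\Bigr)
  =O(2^{-\mu(k)}).
\]
As $\nu(k+1)-\nu(k)$ is bounded, the two estimates prove the lemma.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
(i) The implications from left to right are Theorem~\ref{solovay}.
Let $\varepsilon$ witness the steadiness of $\beta$.

Assume that $H(\rest{\beta}{n})\le H(\rest{\alpha}{n})+O(1)$.
If $\sigma_\alpha(n+d)\le\sigma_\beta(n)$, then Lemma~\ref{settle}~(iii)
gives
\[
  H(\rest{\beta}{n})+\varepsilon d-O(1)
  \le H(\rest{\alpha}{n+d})
  \le H(\rest{\beta}{n})+2L(d)+O(1),
\]
with constants independent of $n$ and $d$.
This is impossible for a sufficiently large fixed $d$.
So $\sigma_\beta(n)<\sigma_\alpha(n+d)$ for all $n$, and
$\beta\les\alpha$ by Lemma~\ref{settle}~(iv).

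Assume instead that $H(\rest{\alpha}{n})\le H(\rest{\beta}{n})+O(1)$.
If $\sigma_\beta(n+d)\le\sigma_\alpha(n)$, then
$H(\rest{\beta}{n+d})\le H(\rest{\beta}{n})+2L(d)+O(1)$.
This is again impossible for large $d$, so $\alpha\les\beta$.

(ii) Let $\alpha$ be steady and r.e.
By Lemma~\ref{kraft}~(i), only the upper bound in \eqref{slopes} needs
proof.
If the $M$ bits which follow $\rest{\alpha}{n}$ are all zero, then
$H(\rest{\alpha}{n+M})\le H(\rest{\alpha}{n})+2L(M)+O(1)$.
Steadiness therefore provides an $M$ such that $0^M$ does not occur in
the expansion of $\alpha$.
Each block of $M$ bits then has at most $2^M-1$ possible values, so
\[
  H(\rest{\alpha}{n+d})\le
  H(\rest{\alpha}{n})+\frac{\log_2(2^M-1)}{M}\,d+2L(d)+O(1).
\]
This gives the upper bound.

Conversely, let $f$ satisfy the two conditions.
We may assume that $f$ itself is Kraft-approximable.
Let $\nu(k)$ be the least $n$ with $f(n)>k$.
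Since $f(n+1)-f(n)$ is bounded, there is $C$ such that $f(n)\le k+C$ for
all $n\le\nu(k)$.
In particular $f(\nu(k))=k+O(1)$.
Now \eqref{slopes} gives
\[
  \frac{d}{1-\varepsilon}-O(1)\le\nu(k+d)-\nu(k)
  \le\frac{d}{\varepsilon}+O(1).
\]
Let $\nu_s(k)$ be the least $n$ with $f_s(n)>k$.
We restrict this search by a computable linear upper bound for $\nu(k)$,
and return $0$ if it fails.
By Lemma~\ref{kraft}~(ii), there is $c$ such that $f_s(n)=f(n)$ for all
$n\le\nu(k)$ whenever $s\ge B(k+C+c)$.
For such $s$ we have $\nu_s(k)=\nu(k)$.
Thus $\nu$ is a profile.

Lemmas~\ref{tails} and~\ref{realize} give an r.e.~real $\alpha$ with
$H(\rest{\alpha}{\nu(k)})=f(\nu(k))+O(1)$.
Every $n$ is within a bounded distance of some $\nu(k)$, and both $f(n)$
and $H(\rest{\alpha}{n})$ have bounded increments.
Hence $H(\rest{\alpha}{n})=f(n)+O(1)$, and $\alpha$ is steady.

(iii) The proof of (ii) associates a profile with every steady r.e.~real.
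Conversely, Lemmas~\ref{tails} and~\ref{realize} realize every profile by
an r.e.~real, and this real is steady by
Definition~\ref{profile}~(i).

Let $\alpha$ and $\beta$ have profiles $\nu$ and $\nu'$.
By part (i), and since it suffices to compare the complexities at the
lengths $\nu(k)$, we have $\alpha\les\beta$ if and only if
\[
  H(\rest{\beta}{\nu(k)})\ge H(\rest{\beta}{\nu'(k)})-O(1).
\]
As $\beta$ is steady, this holds if and only if $\nu(k)\ge\nu'(k)-O(1)$.
\qed
\end{proof}

\begin{corollary}\label{lattice}
The steady degrees form a distributive lattice.
Its joins and meets are also suprema and infima among all Solovay
degrees.
\end{corollary}

\begin{proof}
Profiles are closed under pointwise minimum and maximum.
These operations correspond to the pointwise maximum and minimum of the
complexity functions, up to $O(1)$.
Now apply Theorem~\ref{main}~(i), in which $\alpha$ is arbitrary.
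\qed
\end{proof}

We next locate the generalized halting probabilities.
For computable $T\in(0,1)$, put
$\theta_T=\sum_t2^{-\lfloor\abs{p_t}/T\rfloor}$.
One term of the sum gives a lower bound for the tail, and
Lemma~\ref{beaver}~(iv) with $k=\ell(s)-1$ gives an upper bound.
Together they yield
\begin{equation}\label{theta}
  \sum_{t\ge s}2^{-\lfloor\abs{p_t}/T\rfloor}\asymp2^{-\ell(s)/T}.
\end{equation}
The same estimate holds for the tails of $\Omega_U(T)$, if we approximate
it by rationals lying between consecutive partial sums.
By Lemma~\ref{beaver}~(iii) and Lemma~\ref{tails}, both reals have the
profile $\lfloor k/T\rfloor$.
Since $U$ was arbitrary, we recover the known estimate
\begin{equation}\label{strict}
  H(\rest{\Omega_V(T)}{n})=Tn+O(1)
\end{equation}
for every optimal $V$.
All these reals have the same degree as $\theta_T$.

Tadaki \cite{T09} closed his paper by asking for characterizations of
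Chaitin $T$-randomness parallel to those of weak Chaitin $T$-randomness.
They are obtained by replacing bounded ratios of tails with vanishing
ones.

\begin{theorem}\label{chaitin}
Let $T\in(0,1)$ be computable, and let $\alpha$ be an r.e.~real.
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] The real $\alpha$ is Chaitin $T$-random.
\item[(ii)] $H(\rest{\alpha}{n})-H(\rest{\beta}{n})\to\infty$ for every
  $T$-convergent r.e.~real $\beta$.
\item[(iii)] $(\beta-b_s)/(\alpha-a_s)\to0$ for every $T$-convergent
  r.e.~real $\beta$ and all approximations of $\alpha$ and $\beta$.
\item[(iv)] $(\Omega_V(T)-b_s)/(\alpha-a_s)\to0$ for some optimal $V$ and
  some approximations of $\alpha$ and $\Omega_V(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{solovay} and~\ref{tadaki} and by \eqref{strict}, every
$T$-convergent $\beta$ has complexity at most $Tn+O(1)$.
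So (i) implies (ii).

That (ii) implies (iii) is the argument of \cite{MNS18}.
Fix $d\in\N$.
By Lemma~\ref{settle}~(iii) and \eqref{increments}, the inequality
$\sigma_\alpha(n)\le\sigma_\beta(n+d)$ fails for all large $n$.
By Lemma~\ref{settle}~(iv), the ratio is eventually at most $2^{1-d}$.

Condition (iii) implies (iv) because $\Omega_V(T)$ is $T$-convergent.

Finally, assume (iv), and put $\beta=\Omega_V(T)$.
For each $d$ we have $\sigma_\beta(n+d)\le\sigma_\alpha(n)$ for all large
$n$.
For such $n$, Lemma~\ref{settle}~(iii) and \eqref{strict} give
$H(\rest{\alpha}{n})\ge Tn+Td-2L(d)-O(1)$, with a constant independent of
$d$.
This proves (i).
\qed
\end{proof}

\section{The complexity and dimension of an arbitrary r.e.~real}
\label{dimension}

If a logarithmic error is allowed, steadiness is no longer needed.
The necessary conditions given by \eqref{increments} and
Lemma~\ref{kraft} are then sufficient for every function.

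\begin{theorem}\label{coarse}
Let $f\colon\N\to\N$.
There is an r.e.~real $\alpha$ with $H(\rest{\alpha}{n})=f(n)+O(L(n))$ if
and only if $f$ is within $O(L(n))$ of a Kraft-approximable function and,
for some $c$,
\begin{equation}\label{coarseslopes}
  -cL(m)\le f(m)-f(n)\le m-n+cL(m)\qquad(n\le m).
\end{equation}
\end{theorem}

\begin{proof}
Only sufficiency remains to be shown.
We may assume that $f$ is Kraft-approximable, and that $c\in\N$ is large
enough for both \eqref{coarseslopes} and Lemma~\ref{kraft}~(ii).
Put $A=c+c_0$ and
\[
  F_t(m)=\min_{n\le m}\bigl(f_t(n)+m-n\bigr).
\]
Say that $m$ \textit{accepts} $t$ if $\abs{p_t}\le F_t(m)+AL(m)$.
Let $m_t$ be the least $m\le t$ which accepts $t$, and let $m_t=t$ if
there is none.
Define
\[
  a_s=\sum_{t<s}2^{-m_t-(A+4)L(m_t)},\qquad\alpha=\lim_sa_s.
\]

\textit{Upper bound.}
Fix $n$, and let $k=f(n)+A'L(n)$.
Here the constant $A'\ge2c+A$ is large enough that $B(k)>n$.
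Consider a stage $t\ge B(k)$.

For $m\le n$ we have $f(m)\le f(n)+cL(n)$.
So $f_t(m)=f(m)$, and $F_t(m)+AL(m)\le k<\abs{p_t}$.
Thus no $m\le n$ accepts $t$.

For $m>n$ we have $F_t(m)\le f(n)+m-n\le k+m-n$.
By Lemma~\ref{beaver}~(iv) with $d=m-n+AL(m)$, the number of stages
$t\ge B(k)$ accepted by $m$ is $O(2^{m-n+(A+2)L(m)})$.

The stages accepted by no $m\le t$ contribute at most $\sum_{t>n}2^{-t}$.
Hence $\alpha$ is finite, and
\[
  \alpha-a_{B(k)}\le2^{-n}+O\Bigl(\sum_{m>n}2^{-n-2L(m)}\Bigr)=O(2^{-n}).
\]
So $n$ and $B(k)$ determine $\rest{\alpha}{n}$ up to $O(1)$
possibilities.
This gives $H(\rest{\alpha}{n})\le f(n)+O(L(n))$.

\textit{Lower bound.}
Choose $t\ge B(f(n))$ with $\abs{p_t}\le f(n)+c_0$, and put
$k'=f(n)-cL(n)$.
For each $j\le n$, Lemma~\ref{kraft}~(ii) shows that either $f_t(j)>k'$
or $f_t(j)=f(j)$.
In both cases $f_t(j)+n-j\ge k'$, using \eqref{coarseslopes} in the second
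case.
So $F_t(n)\ge k'$, and $n$ accepts $t$.
It follows that $m_t\le n$; this is also true if $t<n$, since $m_t\le t$.

Therefore $\sigma_\alpha(n')>B(f(n))$ for $n'=n+(A+4)L(n)+1$.
By Lemma~\ref{settle}~(i) and Lemma~\ref{beaver}~(ii), we obtain
$H(\rest{\alpha}{n'})\ge f(n)-O(1)$.
By \eqref{increments}, $H(\rest{\alpha}{n})\ge f(n)-O(L(n))$.
\qed
\end{proof}

We can now determine the possible dimensions.
We use the following results of Zheng and Weihrauch \cite{ZW01}.
A real is r.e.~relative to $\emptyset''$ if and only if it is the lower
limit of a $\emptyset'$-computable sequence of rationals.
A real $x$ is the limit of such a sequence if and only if both $x$ and
$-x$ are r.e.~relative to $\emptyset''$.

\begin{corollary}\label{spectrum}
Let $0\le x\le y\le1$.
There is an r.e.~real $\alpha$ with $\dim\alpha=x$ and $\Dim\alpha=y$ if
and only if $x$ and $-y$ are r.e.~relative to $\emptyset''$.
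\end{corollary}

\begin{proof}
Necessity holds because $H(\rest{\alpha}{n})/n$ is
$\emptyset'$-computable.

For sufficiency, we first find a $\emptyset'$-computable sequence
$\{u_j\}$ of rationals in $[0,1]$ with lower limit $x$ and upper limit
$y$.
If $x=y$, take a sequence which converges to $x$.
If $x<y$, take $\{q_j\}$ with lower limit $x$ and $\{r_j\}$ with upper
limit $y$.
Fix a rational $z\in(x,y)$, and interleave $\min\{q_j,z\}$ with
$\max\{r_j,z\}$.
In both cases, truncate the terms to $[0,1]$.

By repeating terms while waiting for the next oracle computation, we may
assume that $u_j$ is computed from the first $j$ bits of $\emptyset'$.
We may also assume that this procedure returns a rational in $[0,1]$ on
every string of $j$ bits.
Let $j(m)$ be the largest $j$ with $j!\le m+1$, and put
$f(n)=\lfloor\sum_{m<n}u_{j(m)}\rfloor$.

Then $f$ satisfies \eqref{coarseslopes}.
Since $f(n)$ is computed from the first $n$ bits of $\emptyset'$, it has a
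computable approximation with at most $n$ changes.
So $f+3L$ is Kraft-approximable.
The average $n^{-1}\sum_{m<n}u_{j(m)}$ equals $u_j+O(1/j)$ at
$n=(j+1)!-1$, and it is monotone between consecutive such points.
Hence $f(n)/n$ has lower limit $x$ and upper limit $y$.
Apply Theorem~\ref{coarse}.
\qed
\end{proof}

\section{Symmetries of the partially random degrees}
\label{symmetries}

Random r.e.~reals are singled out by the order alone, as the members of
the greatest degree.
In this section we show that partial randomness behaves differently.
We begin with the steady degrees, where the symmetries can be read off
from the classification.

\begin{theorem}\label{dilation}
For all computable $T,T'\in(0,1)$, some automorphism of the lattice of
steady degrees sends the degree of $\Omega_U(T)$ to the degree of
$\Omega_U(T')$.
\end{theorem}

\begin{proof}
For a computable real $\lambda>0$ and a profile $\nu$, put
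\[
  \nu^\lambda(k)=\max\{0,\;k+\lfloor\lambda(\nu(k)-k)\rfloor\}.
\]
This is a profile, since a slope $\rho>1$ becomes $1+\lambda(\rho-1)>1$.
Modulo $O(1)$, the map $\nu\mapsto\nu^\lambda$ preserves the order, and
its inverse is given by $1/\lambda$.
Choose $\lambda$ with $1/T'-1=\lambda(1/T-1)$, and apply
Theorem~\ref{main}~(iii).
\qed
\end{proof}

We now drop the assumption of steadiness.
Let $\D$ be the set of all Solovay degrees of r.e.~reals $\alpha$ with
$0<\dim\alpha$ and $\Dim\alpha<1$.
By Theorem~\ref{main}~(i) and \eqref{strict}, it is the union of the full
intervals
\[
  \{\,\alpha\mid\theta_T\les\alpha\les\theta_{T'}\,\}
\]
of Solovay degrees, over all rationals $0<T<T'<1$.

\begin{theorem}\label{auto}
There are automorphisms $\pi_r$ of $(\D,\les)$, for $r\in\Z$, such that
$\pi_r\circ\pi_{r'}=\pi_{r+r'}$ and the following hold:
\begin{enumerate}
\item[(i)] $\pi_1(\mathbf{x})$ is strictly above $\mathbf{x}$ for every
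  $\mathbf{x}\in\D$.
\item[(ii)] If $\alpha\in\mathbf{x}$ and $\alpha'\in\pi_r(\mathbf{x})$,
  then $H(\rest{\alpha'}{n})=H(\rest{\alpha}{n})+O(L(n))$.
\item[(iii)] For computable $T\in(0,1)$, the map $\pi_r$ sends the degree
  of $\Omega_U(T)$ to the degree of
  $\sum_{p\in\Dom U}\abs{p}^r2^{-\abs{p}/T}$.
\end{enumerate}
\end{theorem}

For $r=1$, the sum in (iii) is the derivative of $\Omega_U(T)$ with
respect to $T$, up to a computable factor.
Sums of this form define the energy and the specific heat in Tadaki's
statistical mechanical interpretation \cite{T08}, where $T$ is the
temperature.

Call an approximation $\{a_s\}$ \textit{adapted} if its increments
$\delta_t=a_{t+1}-a_t$ satisfy $\delta_t=O(2^{-\rho\abs{p_t}})$ for some
$\rho>1$.
Every real $\alpha$ with degree in $\D$ has an adapted approximation, by
Theorem~\ref{forms}~(iii) applied to $\alpha\les\theta_{T'}$.
Given one, define
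\[
  a^{(r)}_s=\sum_{t<s}\abs{p_t}^r\delta_t,\qquad
  \alpha^{(r)}=\lim_sa^{(r)}_s.
\]
Then $\{a^{(r)}_s\}$ is an adapted approximation of $\alpha^{(r)}$, with
any smaller exponent $\rho>1$.
The weight $\abs{p_t}^r$ appears to depend on an arbitrary pairing of
increments with programs.
The following lemma shows that its effect on the tails does not.

\begin{lemma}\label{weight}
Let $\alpha$ have degree in $\D$, and let $\{a_s\}$ be adapted.
For each $r\in\Z$,
\[
  \alpha^{(r)}-a^{(r)}_s\asymp\ell(s)^r(\alpha-a_s).
\]
\end{lemma}

\begin{proof}
Choose a rational $T\in(0,1)$ with $\theta_T\les\alpha$.
By Theorem~\ref{forms}~(ii), \eqref{theta}, and
Lemma~\ref{beaver}~(iii), there is $\gamma>0$ such that
\begin{equation}\label{floor}
  \alpha-a_s\ge\gamma\,2^{-\ell(s)/T}\qquad(s\in\N).
\end{equation}
Choose $A\ge1$ with $(\rho-1)A/2\ge1/T+1$.
Fix $s$, and write $k=\ell(s)$.
Call a stage $t\ge s$ \textit{near} if $\abs{p_t}\le Ak$, and
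\textit{far} otherwise.
Since $\sum_t2^{-\abs{p_t}}\le1$, we have
\[
  \sum_{t\text{ far}}\abs{p_t}^{\abs{r}}\delta_t
  =O\Bigl(\max_{j>Ak}j^{\abs{r}}2^{-(\rho-1)j}\Bigr)
  =O(2^{-(\rho-1)Ak/2})
  =O\bigl(2^{-k}(\alpha-a_s)\bigr),
\]
where the last step uses \eqref{floor}.

For all large $s$, it follows that the near stages carry at least half of
$\alpha-a_s$.
It also follows that the far stages contribute at most $k^r(\alpha-a_s)$
to the tail of $\alpha^{(r)}$.
Every near stage satisfies $k\le\abs{p_t}\le Ak$, so
$\abs{p_t}^r\asymp k^r$.
This proves the estimate for large $s$, and the remaining finitely many
$s$ affect only the constants.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{auto}]
Let $\alpha$ have degree in $\D$, and fix an adapted approximation.

We first compare complexities.
Adaptedness gives $\alpha-a_s=O(2^{-(\rho-1)\ell(s)})$.
If $s=\sigma_\alpha(n)>0$, then $\alpha-a_{s-1}>2^{-n}$.
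So $\ell(s-1)=O(n+1)$, and $\ell(s)=O(n+1)$ by
Lemma~\ref{beaver}~(iii).
By Lemma~\ref{weight}, the tail of $\alpha^{(r)}$ at $s$ is at most
$2^{-n+O(L(n))}$.
Lemma~\ref{settle}~(iii) and \eqref{increments} then give
\[
  H(\rest{\alpha^{(r)}}{n})\le H(\rest{\alpha}{n})+O(L(n)).
\]
The approximation of $\alpha^{(r)}$ is also adapted, so the same argument
gives the reverse inequality.
Thus $\alpha^{(r)}$ has the same dimensions as $\alpha$, and its degree
lies in $\D$.

Next let $\beta$ also have degree in $\D$, with an adapted approximation
$\{b_s\}$.
For every computable nondecreasing $g$ with $g(s)\ge s$,
Lemma~\ref{beaver}~(iii) gives $\ell(g(s))\asymp\ell(s)$.
Hence, by Lemma~\ref{weight},
\[
  \frac{\beta^{(r)}-b^{(r)}_{g(s)}}{\alpha^{(r)}-a^{(r)}_s}
  \asymp\frac{\beta-b_{g(s)}}{\alpha-a_s}.
\]
By Theorem~\ref{forms}~(ii), we conclude that $\beta\les\alpha$ if and
only if $\beta^{(r)}\les\alpha^{(r)}$.
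In particular, the degree of $\alpha^{(r)}$ depends only on the degree of
$\alpha$, and not on the adapted approximation.
This defines an order embedding $\pi_r\colon\D\to\D$.

Applying the weights $\abs{p_t}^{r'}$ and $\abs{p_t}^r$ in succession
shows that $\pi_r\circ\pi_{r'}=\pi_{r+r'}$.
Since $\pi_0$ is the identity, each $\pi_r$ is an automorphism.
Part (ii) follows from the comparison of complexities above and
Theorem~\ref{solovay}.

For (iii), the partial sums of $\theta_T$ are an adapted approximation.
The terms of $\theta_T^{(r)}$ are within a factor $2$ of
$\abs{p_t}^r2^{-\abs{p_t}/T}$, so the two sums have the same degree.

It remains to prove (i).
Lemma~\ref{weight} gives $\alpha\les\alpha^{(1)}$.
Suppose that also $\alpha^{(1)}\les\alpha$.
Then there are $C$ and a computable nondecreasing $g$ with $g(s)\ge s$
such that
\[
  \ell(s)\,(\alpha-a_{g(s)})\le C(\alpha-a_s)\qquad(s\in\N).
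\]
Take $c$ with $\ell(g(s))\le\ell(s)+c$ for all $s$, and take $T$ and
$\gamma$ as in \eqref{floor}.
Choose $s_0$ with $\ell(s_0)\ge C\,2^{c/T+1}$, and put $s_{j+1}=g(s_j)$.
For every $j$ we obtain
\[
  \gamma\,2^{-(\ell(s_0)+jc)/T}\le\alpha-a_{s_j}
  \le2^{-j(c/T+1)}(\alpha-a_{s_0}).
\]
This is false for large $j$.
\qed
\end{proof}

\begin{corollary}\label{undefinable}
No element of $\D$ is definable in $(\D,\les)$ without parameters.
For computable $T\in(0,1)$, neither the weakly Chaitin $T$-random degrees
nor the Chaitin $T$-random degrees of $\D$ are definable in $(\D,\les)$
without parameters.
\end{corollary}

\begin{proof}
Definable sets are invariant under automorphisms, so the first claim
follows from Theorem~\ref{auto}~(i).
By \eqref{strict}, the real $\theta_T$ is weakly Chaitin $T$-random but
not Chaitin $T$-random.
The real $\theta_T^{(1)}$ is Chaitin $T$-random, by Lemma~\ref{weight},
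the tail estimate \eqref{theta}, and Theorem~\ref{chaitin}.
The real $\theta_T^{(-1)}$ lies strictly below $\theta_T$, so it is not
weakly Chaitin $T$-random, by Theorem~\ref{main}~(i).
\qed
\end{proof}

\section{Concluding remarks}
\label{conclusion}

We have described the complexity functions of r.e.~reals, up to a
constant in the steady case and up to a logarithmic term in general.
We have also shown that the degrees of intermediate dimension have
symmetries which do not respect partial randomness.

Two questions remain open.
The construction of $\pi_r$ uses the upper bound on the dimension to make
the weighted sums converge, and the lower bound to discard the far
stages.
It therefore says nothing about the greatest degree or the degrees of
dimension $0$, and we do not know whether the whole structure of Solovay
degrees has a nontrivial automorphism.
Also, the maps $\pi_r$ preserve dimension, whereas the maps of
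Theorem~\ref{dilation} change it but are defined only on the steady
degrees.
We do not know whether every automorphism of $\D$ preserves dimension.

\end{document}
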